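\documentclass[11pt]{article}
\usepackage{a4,parskip,amsmath,amssymb,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\centerline{\bf Two sparsity thresholds for efficient estimation}
\centerline{\bf in the high-dimensional location-scale model}
\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf Abstract} We consider linear regression with $n$ observations, $p$ variables and $s$ active coefficients, where the noise has known shape and unknown scale. The scale and the intercept can be estimated at the Cram\'er--Rao bound when $s\log p\ll n^{1/2}$. For Gaussian noise even the rate $n^{-1/2}$ is lost beyond this point. We prove that the Gaussian is the only such noise law. For the others, and for typical fixed designs, we find the exact asymptotic minimax risk when $n^{1/2}\ll s\log p\ll n^{3/4}$. It is given by a different information matrix. At $n^{3/4}$ a second transition can occur, depending on the zeros of the characteristic function. The minimax rate for the scale is $n^{-1/2}+(s\log p/n)^2$ for logistic, Gumbel and Laplace noise, and stays $n^{-1/2}$ for Huber noise. With random Gaussian design the second transition is absent. The upper bounds come from pivotal estimators that need one convex program per half of the sample and a three-dimensional iteration.

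{\it MSC2020 Subject Classification} 62J07, 62C20, 62F12

{\it Keywords and Phrases} efficiency bound, fixed design, location-scale model, minimax rate, noise level, sparsity

\section{Introduction}

Consider the linear model
$$ y_i=\beta_0+x_i\beta+\sigma\xi_i,\qquad i=1,\ldots,n. $$
Here $x_i\in\R^p$ is the $i$-th row of the design matrix $X$, the vector $\beta$ has at most $s$ non-zero entries, and the $\xi_i$ are i.i.d.\ with known density $f$. We want to estimate $\theta:=(\mu,\sigma)^T$, where $\mu:=\beta_0+\bar x\beta$ is the intercept after centring the columns of $X$. Throughout,
$$ \delta:=s\log p/n . $$

\citet{GSC} introduced the exp-Lasso for this model. It extends the square root Lasso \citep{BCW,SZ} to log-concave $f$, with a tuning parameter free of $\sigma$. They show that it estimates $\theta$ as precisely as if $\beta$ were known, under conditions that include $s\log p\ll\sqrt n$. This is far from the range $s\log p\ll n$ in which $\beta$ can be estimated. For Gaussian noise the gap cannot be closed, since the minimax rate is $n^{-1/2}+\delta$ \citep[Propositions 2.3 and 2.4, stated for the equivalent problem of explained variation]{VG}.

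We answer three questions for non-Gaussian noise. Is $s\log p\ll\sqrt n$ necessary for the Cram\'er--Rao bound? If that bound is lost, what replaces it? And how far does the rate $n^{-1/2}$ extend? Let $\I$ be the Fisher information for $\theta$, and let $\I_*$ be the information that is left when the noise may contain a small Gaussian component of unknown variance. The optimal asymptotic covariance, or rate, is as follows.

\begin{center}
\begin{tabular}{c|c|c}
 & fixed design & random design\\ \hline
$s\log p\ll n^{1/2}$ & $\I^{-1}$ & $\I^{-1}$\\
$n^{1/2}\ll s\log p\ll n^{3/4}$ & $\I_*^{-1}$ & $\I_*^{-1}$\\
$n^{3/4}\ll s\log p\ll n$ & rate $\delta^2$ or $n^{-1/2}$, depending on $f$ & $\I_*^{-1}$
\end{tabular}
\end{center}

For logistic noise, crossing the first threshold multiplies the optimal variance for $\sigma$ by almost eight. For Laplace noise it costs nothing.

The two thresholds have different origins. A signal with $\|\beta\|_2^2\ll\delta$ cannot be located, and it acts as extra Gaussian noise of variance $\|\beta\|_2^2$. This variance becomes a free nuisance parameter when $\delta\gg n^{-1/2}$. When $X$ is fixed, the least favourable $\beta$ may moreover depend on $X$. Among the roughly ${\rm e}^{n\delta}$ sparse directions there are many for which $X\beta$ looks non-Gaussian. We show that the signal can then imitate any further noise of variance $\ll\delta^2$. This matters when $\delta^2\gg n^{-1/2}$.

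Our estimating equations are of a known type. Scores made orthogonal to higher derivatives of the likelihood appear in \citet{WL}, and \citet{BJW} combine them with sample splitting for general likelihoods with poorly estimated nuisance parameters. The score of a small added variance is used by \citet{Ch}. \citet{MSZ} and \citet{JMS} found that non-Gaussian treatment noise permits higher-order orthogonality in the partially linear model. Cross-fitting for the noise level is due to \citet{FGH}, and \citet{BM} recover a scale in a convolution model from its characteristic function. Fixed and random designs are also known to differ for variance estimation in nonparametric regression \citep{SGWH}. To our knowledge, the efficiency bound for $\theta$ beyond $n^{1/2}$, the threshold $n^{3/4}$ and the rate $\delta^2$ are new. In particular, our lower bound shows that with fixed design no higher order of orthogonality can in general remove the term $\delta^2$.

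The lower bounds build on the second moment method of \citet{ITV}. We let the prior perturb the design, as in \citet{CG}, and we truncate the likelihood ratio by stopping the drift of \citet{Fo}.

\subsection{Organization of the paper}
Section \ref{main.section} states the minimax results. Section \ref{estimator.section} constructs the estimators, for general designs, and Section \ref{examples.section} contains examples. The minimax results are proved in Section \ref{proof.section}, and the results on the estimators in Section \ref{further.section}.

\subsection{Some notation}
We write $\xi$ for a variable with density $f$, $\varphi$ for its characteristic function, and $Z$ for an independent standard normal variable. Derivatives are $\dot g$, $\ddot g$, $g^{(j)}$, and ${\bf e}_j$ is the $j$-th unit vector. The law of an $n\times p$ matrix with i.i.d.\ standard normal entries is $\GG$. The law of $(y_1,\ldots,y_n)$ given $X$ is $\PP_{X,\beta_0,\beta,\sigma}$, and TV is total variation distance.

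The sample is split into halves $I_1,I_2$ of size $N:=n/2$. We let $P_k$ denote the average over $i\in I_k$, $\bar x_k:=P_kx$, and $X_k$ the matrix with rows $x_i-\bar x_k$, $i\in I_k$. For $w\in\R^N$, $\|w\|_N:=\|w\|_2/\sqrt N$.

The relation $a_n\ll b_n$ means $a_n/b_n\to0$. Statements about estimators are uniform in $\beta_0\in\R$, $\sigma>0$ and $\|\beta\|_0\le s$, and $\sup$ without subscript refers to this set. Constants $C$ do not depend on $n$.

\section{Main results}\label{main.section}

\begin{condition}\label{f.condition}
The density $f$ is fixed, strictly positive and absolutely continuous. Moreover $\int(1+y^2)\dot f^2(y)/f(y)\,dy<\infty$, and $\EE\exp(t|\xi|)<\infty$ for some $t>0$.
\end{condition}

This covers all densities allowed in \citet{GSC}. The scores for location and scale are $S_1:=-\dot f/f$ and $S_2(y):=yS_1(y)-1$. We put $S:=(S_1,S_2)^T$ and $\I:=\EE SS^T$, with functions evaluated at $\xi$.

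We call $f$ {\it smooth} if $\dot f$ is absolutely continuous and $\int\ddot f^2/f<\infty$. In that case $S_3:=\ddot f/(2f)$ is the score for $v$ at $v=0$ in the model $\xi+\sqrt vZ$. Define
$$ S_*:=\begin{cases} S-\dfrac{\EE(SS_3)}{\EE S_3^2}\,S_3, & f\text{ smooth},\\[2mm] S, & \text{otherwise},\end{cases}\qquad\qquad \I_*:=\EE S_*S_*^T . $$
Lemma \ref{psi.lemma} shows that $\I_*$ is invertible unless $f$ is Gaussian.

\begin{condition}\label{p.condition}
The sample size $n$ is even, $n\le p\le{\rm e}^{\sqrt n}$, $\delta\to0$, and $1\le s\le p^{\alpha}$ for a fixed $\alpha<1/2$.
\end{condition}

The bound $s\le p^\alpha$ is used only for lower bounds. Fix $c\in\R^2$ and $M>0$. For a given matrix $X$, the minimax risk is
$$ {\cal R}_n(X):=\inf_T\sup\,\EE_{X,\beta_0,\beta,\sigma}\min\{n(T-c^T\theta)^2/\sigma^2,\,M\}. $$
An estimator that is asymptotically normal with covariance $V$ has limiting risk $\varrho(V):=\EE\min\{c^TVc\,Z^2,M\}$. We study ${\cal R}_n(X)$ for typical matrices, that is, in $\GG$-probability.

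\begin{theorem}\label{efficiency.theorem}
Assume Conditions \ref{f.condition} and \ref{p.condition}.\\
(i) If $s\log p\ll n^{1/2}$, then ${\cal R}_n(X)\to\varrho(\I^{-1})$ in $\GG$-probability.\\
(ii) If $f$ is not Gaussian and $n^{1/2}\ll s\log p\ll n^{3/4}$, then ${\cal R}_n(X)\to\varrho(\I_*^{-1})$ in $\GG$-probability.
\end{theorem}

Part (i) is essentially the efficiency result of \citet{GSC}. By part (ii), their threshold $\sqrt n/\log p$ cannot be raised by any estimator if $f$ is smooth and $\EE SS_3\ne0$. For all other $f$ it can be raised to $n^{3/4}/\log p$.

What happens after that depends on the characteristic function.

\begin{condition}\label{phi.condition}
The function $\varphi$ has no real zeros, and $\chi(\omega):=\omega\dot\varphi(\omega)/\varphi(\omega)$ satisfies $\ddot\chi(\omega)=-\int{\rm e}^{\ii\omega w}\nu(dw)$ for a finite signed measure $\nu$.
\end{condition}

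By Plancherel's theorem and the Cauchy--Schwarz inequality, the second requirement holds if $\ddot\chi$ and $\chi^{(3)}$ are square integrable. Let
$$ {\cal P}_n(X,\epsilon):=\inf_T\sup\PP_{X,\beta_0,\beta,\sigma}(|T-\sigma|>\epsilon\sigma). $$
We call $r_n$ the {\it minimax rate for $\sigma$} if, in $\GG$-probability, ${\cal P}_n(X,\epsilon_n)=o(1)$ whenever $\epsilon_n\gg r_n$ and ${\cal P}_n(X,\epsilon_n)\ge1/2-o(1)$ whenever $\epsilon_n\ll r_n$.

\begin{theorem}\label{rate.theorem}
Under Conditions \ref{f.condition} and \ref{p.condition}, the minimax rate for $\sigma$ is\\
(i) $n^{-1/2}+\delta$, if $f$ is Gaussian;\\
(ii) $n^{-1/2}+\delta^2$, if $f$ is not Gaussian and Condition \ref{phi.condition} holds;\\
(iii) $n^{-1/2}$, if $\varphi$ has a simple real zero.\\
The rate $n^{-1/2}+\delta^2$ is attainable for every non-Gaussian $f$.
\end{theorem}

Part (i) is the fixed-design form of the result of \citet{VG}, included for comparison.

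We turn to random design. A design is {\it sub-Gaussian} if its rows are i.i.d., centred, independent of the noise and have a covariance matrix $\Sigma$ such that, for a constant $C_0$ and all unit vectors $u$,
$$ \EE\exp((x_1u)^2/C_0)\le2,\qquad u^T\Sigma u\ge1/C_0 . $$
Let $\bar{\cal R}_n$ be defined as ${\cal R}_n(X)$, but with the expectation also taken over $X\sim\GG$, inside the supremum.

\begin{theorem}\label{random.theorem}
Assume Conditions \ref{f.condition} and \ref{p.condition}, and that $f$ is not Gaussian.\\
(i) We have $\bar{\cal R}_n\to\varrho(\I^{-1})$ if $s\log p\ll n^{1/2}$, and $\bar{\cal R}_n\to\varrho(\I_*^{-1})$ if $n^{1/2}\ll s\log p\ll n$.\\
(ii) If $s\log p\le n^{1-\epsilon}$ for a fixed $\epsilon>0$, there is an estimator such that $\sqrt n(\hat\theta-\theta)/\sigma$ has a centred normal limit for every sub-Gaussian design.
\end{theorem}

\begin{remark}
We do not determine the constants when $s\log p$ is exactly of order $n^{1/2}$, nor, for fixed design, from order $n^{3/4}$ onwards. In the latter range we leave the rate open for non-Gaussian densities covered by neither (ii) nor (iii) of Theorem \ref{rate.theorem}. All results take $f$ to be correctly specified.
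\end{remark}

\section{The estimators}\label{estimator.section}

Conditions \ref{f.condition} and \ref{p.condition} are assumed from now on. In this section $X$ is any sequence of non-random matrices, unless stated otherwise.

\subsection{The pilot}

\begin{condition}\label{RE.condition}
For a constant $K$ and $k=1,2$, the columns of $X_k$ have $\|\cdot\|_N$-norm at most $K$, its entries are at most $K\sqrt{n/\log p}$ in absolute value, and $\|X_ku\|_N\ge\|u\|_2/K$ whenever $\|u\|_1\le4\sqrt s\|u\|_2$.
\end{condition}

Let $\lambda:=A\sqrt{\log p/n}$. For $l=3-k$, let $Y_l$ be the vector of centred responses in $I_l$, and compute the square root Lasso
$$ \check\beta\in\arg\min_b\{\|Y_l-X_lb\|_N+\lambda\|b\|_1\},\qquad\check\sigma:=\|Y_l-X_l\check\beta\|_N . $$
The pilot $\tilde\beta_k$ is $\check\beta$ with all entries of absolute value at most $\lambda\check\sigma$ set to zero. It does not use the observations in $I_k$.

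\begin{lemma}\label{pilot.lemma}
Assume Condition \ref{RE.condition}, and let $A$ be a large enough constant, depending only on $f$ and $K$. For some $L=L(f,K,A)$, with probability tending to one,
$$ u_k:=(\beta-\tilde\beta_k)/\sigma\in{\cal U}:=\{u:\ \|u\|_0\le Ls,\ \|u\|_2\le L\sqrt\delta\}. $$
\end{lemma}

For $u\in{\cal U}$ a few entries of $X_ku$ can be large, even for a typical Gaussian matrix. We therefore work with the truncated powers
$$ \kappa_3(w):=w^3/(1+w^2),\qquad\kappa_4(w):=\min\{w^2,w^4\}. $$

\begin{condition}\label{moment.condition}
Uniformly in $u\in{\cal U}$ and $k=1,2$, the vector $w=X_ku$ satisfies
$$ {\rm(a)}\ \ P_k\kappa_4(w)={\cal O}(\delta^2),\qquad{\rm(b)}\ \ P_k\kappa_3(w)={\cal O}(\delta^2). $$
\end{condition}

Part (a) implies $P_kw^2\le(P_k\kappa_4(w))^{1/2}+P_k\kappa_4(w)={\cal O}(\delta)$.

\begin{lemma}\label{design.lemma}
A sub-Gaussian design satisfies Conditions \ref{RE.condition} and \ref{moment.condition}(a), with fixed constants, with probability tending to one. If $x_1$ and $-x_1$ have the same law, this also holds for Condition \ref{moment.condition}(b).
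\end{lemma}

\subsection{The estimating equations}

Let ${\cal D}:=\{g-\EE g(\xi):\ g\in C_c^\infty(\R)\}$. For $g\in{\cal D}$ put
$$ \Lambda_1g:=\EE\dot g(\xi),\qquad\Lambda_2g:=\EE\xi\dot g(\xi),\qquad\Lambda_3g:=\tfrac12\EE\ddot g(\xi). $$
A triple $\psi=(\psi_1,\psi_2,\psi_3)^T\in{\cal D}^3$ is {\it admissible} if $\Lambda_j\psi={\bf e}_j$ for $j=1,2,3$. It has {\it order} $\ell$ if in addition $\EE\psi^{(j)}(\xi)=0$ for $3\le j\le\ell$. A pair in ${\cal D}^2$ is admissible if $\Lambda_j\psi={\bf e}_j$ for $j=1,2$. We write $V_\psi$ for the covariance matrix of $(\psi_1(\xi),\psi_2(\xi))$.

\begin{lemma}\label{psi.lemma}
There are admissible pairs with $V_\psi$ arbitrarily close to $\I^{-1}$. If $f$ is not Gaussian, then $\I_*$ is invertible, admissible triples of every order exist, and there are admissible triples with $V_\psi$ arbitrarily close to $\I_*^{-1}$.
\end{lemma}

Fix an admissible triple. Let $H(v):=\EE\psi(\xi+\sqrt vZ)$ for $v\ge0$ and $H(v):=v{\bf e}_3$ for $v<0$. By the heat equation $\dot H$ is Lipschitz, with $H(0)=0$ and $\dot H(0)={\bf e}_3$.

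On $I_k$ form the residuals $r_i:=y_i-(x_i-\bar x_k)\tilde\beta_k$ and standardize them:
$$ \tilde\sigma_k^2:=\frac{P_k(r-P_kr)^2}{{\rm var}(\xi)},\qquad\tilde\mu_k:=P_kr-\tilde\sigma_k\EE\xi,\qquad\hat\xi_i:=\frac{r_i-\tilde\mu_k}{\tilde\sigma_k}. $$
For $t=(a,b,v)^T$ define
$$ G_k(t):=P_k\psi\Big(\frac{\hat\xi-a}{1+b}\Big)-H(v). $$
Let $\hat t=(\hat a,\hat b,\hat v_k)^T$ be the limit of the iteration $t\leftarrow t+G_k(t)$ started at $0$. If the iterates leave the ball of radius $1/2$ or do not converge, put $\hat t=0$. Set $\hat\mu_k:=\tilde\mu_k+\tilde\sigma_k\hat a$ and $\hat\sigma_k:=\tilde\sigma_k(1+\hat b)$. Finally, $\hat\theta=(\hat\mu,\hat\sigma)^T$ is the average over $k=1,2$. For an admissible pair we do the same with $v$ and $H$ omitted. Neither $\sigma$ nor $s$ enters the procedure.

\begin{theorem}\label{expansion.theorem}
The expansion
$$ \frac{\hat\theta-\theta}{\sigma}=\frac1n\sum_{i=1}^n\binom{\psi_1(\xi_i)}{\psi_2(\xi_i)}+o_\PP(n^{-1/2})+{\cal O}_\PP(\Delta_n) $$
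holds in each of the following cases.\\
(i) Fixed design with Conditions \ref{RE.condition} and \ref{moment.condition}(a), an admissible pair, and $\Delta_n=\delta$.\\
(ii) Fixed design with the same conditions, an admissible triple, and $\Delta_n=\delta^2$, provided that Condition \ref{moment.condition}(b) holds or $\psi$ has order $3$.\\
(iii) Sub-Gaussian random design, an admissible triple of order $\ell\ge2$, and $\Delta_n=\delta^{(\ell+1)/2}$.\\
(iv) Sub-Gaussian random design with Gaussian rows, an admissible triple, and $\Delta_n=0$.
\end{theorem}

A real zero of $\varphi$ survives every convolution, and this gives another estimator.

\begin{lemma}\label{zero.lemma}
Assume Conditions \ref{RE.condition} and \ref{moment.condition}(a), and $\varphi(\omega_0)=0\ne\dot\varphi(\omega_0)$. Let $\hat\omega$ minimize $|P_1{\rm e}^{\ii\omega r}|$ over $|\omega\tilde\sigma_1-\omega_0|\le c_0$, for a small enough constant $c_0=c_0(f,\omega_0)>0$. Then $\omega_0/\hat\omega=\sigma(1+{\cal O}_\PP(n^{-1/2}))$.
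\end{lemma}

\section{Examples}\label{examples.section}

The table gives the optimal variance of $\sqrt n(\hat\sigma/\sigma-1)$ and the last-phase rate, for fixed design.

\begin{center}
\begin{tabular}{l|c|c|c}
noise & $s\log p\ll n^{1/2}$ & $n^{1/2}\ll s\log p\ll n^{3/4}$ & $n^{3/4}\ll s\log p\ll n$\\ \hline
Gaussian & $0.5$ & rate $\delta$ & rate $\delta$\\
logistic & $0.699$ & $5.557$ & rate $\delta^2$\\
Gumbel & $0.608$ & $1.551$ & rate $\delta^2$\\
Laplace & $1$ & $1$ & rate $\delta^2$\\
Huber & $0.854$ & $2.411$ & rate $n^{-1/2}$\\
Subbotin, $r=4$ & $0.25$ & $0.795$ & rate $n^{-1/2}$
\end{tabular}
\end{center}

For symmetric $f$, both $\I$ and $\I_*$ are diagonal and they agree in the entry for the intercept.

\subsection{Logistic noise distribution}
Here $S_1=\tanh(\xi/2)$ is uniform on $(-1,1)$ and $\ddot f/f=(3S_1^2-1)/2$. This function has second moment $1/5$ and inner product $1/2$ with $S_2$. So $\I_{22}=(\pi^2+3)/9$ and $(\I_*)_{22}=\I_{22}-5/4$. Since $\varphi(\omega)=\pi\omega/\sinh(\pi\omega)$, we have $\chi(\omega)=1-\pi\omega\coth(\pi\omega)$, and Condition \ref{phi.condition} holds.

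\subsection{Gumbel noise distribution}
The variable $E={\rm e}^{-\xi}$ is standard exponential. In terms of the orthonormal Laguerre polynomials $L_1,L_2$ of $E$,
$$ S_1=L_1,\qquad\ddot f/f=2L_2-L_1,\qquad S_2=(\gamma-1)L_1+L_2+R . $$
Here $\gamma$ is Euler's constant, and $R$ is orthogonal to $L_1,L_2$ with $\EE R^2=\pi^2/6-1$. The optimal variance for the scale rises from $6/\pi^2$ to $1/(\pi^2/6-1)$. That for the intercept rises from $1.109$ to $1.259$. We have $\varphi(\omega)=\Gamma(1-\ii\omega)$, so by Stirling's expansion $\ddot\chi$ and $\chi^{(3)}$ are ${\cal O}(1/|\omega|)$. Condition \ref{phi.condition} holds.

\subsection{Huber noise distribution}
Up to a constant, $-\log f(y)$ equals $y^2/2$ for $|y|\le1$ and $|y|-1/2$ otherwise. Then $S_2-\ddot f/f=(|y|-2){\bf1}\{|y|>1\}$ is orthogonal to $\ddot f/f$, and $(\I_*)_{22}=\PP(|\xi|>1)$. Because $\ddot f$ jumps at $\pm1$, three integrations by parts give $\omega^3\varphi(\omega)=2f(1)\sin\omega+R(\omega)$. By the Riemann--Lebesgue lemma $R$ and $\dot R$ vanish at infinity. Hence $\varphi$ has simple real zeros.

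\subsection{Subbotin noise distribution}
Let $f(y)\propto\exp(-|y|^r/r)$ with $r\ge1$, so that $\I_{22}=r$. This density is smooth exactly when $r>3/2$. Thus $\I_*=\I$ for $1\le r\le3/2$, which includes the Laplace case $r=1$. For $r>3/2$, with $m_a:=\EE|\xi|^a$, the recursion $m_{a+r}=(a+1)m_a$ gives
$$ (\I_*)_{22}=r-\frac{r^2(r-1)\,m_{r-2}^2}{(3r-4)\,m_{2r-4}} . $$
For $1\le r<2$, $\varphi$ is a multiple of a symmetric stable density. It is positive and of exact order $|\omega|^{-1-r}$ at infinity, and $\varphi^{(j)}(\omega)={\cal O}(|\omega|^{-1-r-j})$ \citep[Chapter 2]{Zo}. So $\ddot\chi$ and $\chi^{(3)}$ are ${\cal O}(\omega^{-2})$, and Condition \ref{phi.condition} holds. For $r>2$, $f$ is not positive definite, so $\varphi$ has a real zero. When $r$ is an even integer all zeros are simple \citep{KKK}.

\section{Proof of the main results}\label{proof.section}

\subsection{Imitating noise by a sparse signal}

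Choose $s$ disjoint blocks of $\lfloor p/s\rfloor$ coordinates. Let ${\cal V}$ be the set of unit vectors with one entry $s^{-1/2}$ in each block and zeros elsewhere.

\begin{lemma}\label{hide.lemma}
Let $\beta_0\in\R$, $\sigma,\tau>0$ and a random variable $J$, independent of $(Z,\xi)$, be allowed to depend on $n$. Suppose
$$ \tau^2/\sigma^2+\EE J^2/\tau^2\ll\delta . $$
Let $Q$ be the law of $n$ independent copies of $\beta_0+\tau Z+J+\sigma\xi$. Then there are probability measures $\pi_X$ on ${\cal V}$ such that
$$ \int{\rm TV}\Big(\sum_{u\in{\cal V}}\pi_X(u)\,\PP_{X,\beta_0,\tau u,\sigma},\ Q\Big)\,\GG(dX)\to0 . $$
If $J=0$, then $\pi_X$ is uniform.
\end{lemma}

{\bf Proof of Lemma \ref{hide.lemma}.}
{\it Step 1: an entropy bound.} Put $z:=Z+J/\tau$ and $y:=\beta_0+\tau z+\sigma\xi$. Let $g_y>0$ be the conditional density of $z$ given $y$, relative to ${\cal N}(0,1)$. Then $D:=\EE\log g_y(z)$ is the Kullback--Leibler divergence of the law of $(z,y)$ from ${\cal N}(0,1)\otimes{\rm law}(y)$.

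If $J=0$, then $g_y(z)\propto f((y-\beta_0-\tau z)/\sigma)$. The Gaussian logarithmic Sobolev inequality $\EE g\log g\le\frac12\EE\dot g^2/g$, for densities $g$ relative to ${\cal N}(0,1)$, gives $D\le\tau^2\I_{11}/(2\sigma^2)$. If $J$ equals a constant $j$, the mutual information of $z$ and $y$ is unchanged, and $D$ increases by $j^2/(2\tau^2)$. The divergence is jointly convex, so in general
$$ D\le\frac{\tau^2\I_{11}}{2\sigma^2}+\frac{\EE J^2}{2\tau^2}\ll\delta . $$

{\it Step 2: a planted model.} Draw independently $u$ uniform on ${\cal V}$, $\tilde X\sim\GG$, and $n$ copies $(z_i,\xi_i)$ of $(z,\xi)$. With ${\bf z}:=(z_1,\ldots,z_n)^T$, set
$$ X:=\tilde X(I-uu^T)+{\bf z}u^T,\qquad y_i:=\beta_0+\tau x_iu+\sigma\xi_i . $$
Note that $Xu={\bf z}$. The law $\bar P$ of $(X,{\bf y})$ therefore has density $|{\cal V}|^{-1}\sum_ug_{\bf y}(Xu)$ relative to $\GG\otimes Q$, where $g_{\bf y}({\bf z}):=\prod_ig_{y_i}(z_i)$. Let $D({\bf y}):=\int g_{\bf y}\log g_{\bf y}\,d{\cal N}(0,I_n)$. Its mean under $Q$ is $nD$.

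{\it Step 3: truncation.} Fix ${\bf y}$ with $D({\bf y})<\infty$. Realize $X\sim\GG$ as $B_1$, where $(B_t)$ is an $n\times p$ matrix of independent Brownian motions with filtration $({\cal F}_t)$. Each $B_tu$ is a standard Brownian motion in $\R^n$. The martingale ${\cal M}^u_t:=\EE[g_{\bf y}(B_1u)\mid{\cal F}_t]$ is strictly positive and adapted to it. By martingale representation,
$$ {\cal M}^u_t=\exp\Big(\int_0^td^u_r\cdot d(B_ru)-\frac12\int_0^t\|d_r^u\|_2^2\,dr\Big) $$
for a predictable process $d^u$. Let ${\cal E}:=(1/2-\alpha)s\log p$. Let $T_u$ be the first time at which $\int_0^t\|d^u_r\|_2^2dr={\cal E}$, capped at $1$, and put $\tilde{\cal M}^u:={\cal M}^u_{T_u}$. By Jensen's inequality and Girsanov's theorem,
$$ D({\bf y})\ge\EE\tilde{\cal M}^u\log\tilde{\cal M}^u=\frac12\EE\Big[\tilde{\cal M}^u\int_0^{T_u}\|d_r^u\|_2^2dr\Big]\ge\frac{\cal E}2\,\EE\tilde{\cal M}^u{\bf1}\{T_u<1\}. $$
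Optional stopping then gives
$$ \EE|{\cal M}_1^u-\tilde{\cal M}^u|\le2\,\EE\tilde{\cal M}^u{\bf1}\{T_u<1\}\le4D({\bf y})/{\cal E}. $$

{\it Step 4: the second moment.} The product $\tilde{\cal M}^u\tilde{\cal M}^{u'}$ equals a stochastic exponential, of mean at most one, times
$$ \exp\Big(u^Tu'\int_0^{T_u\wedge T_{u'}}d_r^u\cdot d_r^{u'}\,dr\Big)\le\exp({\cal E}\,u^Tu'). $$
Here we used $u^Tu'\ge0$ and the Cauchy--Schwarz inequality. For independent uniform $u,u'$, the variable $s\,u^Tu'$ is binomial with parameters $s$ and $1/\lfloor p/s\rfloor\le2s/p$. Since $\EE\tilde{\cal M}^u=1$,
$$ \EE\Big(\frac1{|{\cal V}|}\sum_u\tilde{\cal M}^u-1\Big)^2\le\exp\big(2s^2{\rm e}^{{\cal E}/s}/p\big)-1\le\exp(2p^{\alpha-1/2})-1=o(1). $$
Integrating over ${\bf y}$, we obtain $2\,{\rm TV}(\bar P,\GG\otimes Q)\le4nD/{\cal E}+o(1)\to0$.

{\it Step 5: conditioning on the design.} Let $\pi_X$ be the conditional law of $u$ given $X$ in the planted model. The $\xi_i$ are independent of $(X,u)$, so the conditional law of ${\bf y}$ given $X$ is the mixture in the statement. Replacing the $X$-marginal of $\bar P$ by $\GG$ changes $\bar P$ by at most ${\rm TV}(\bar P,\GG\otimes Q)$ in total variation. The integral in the statement is thus at most $2\,{\rm TV}(\bar P,\GG\otimes Q)$. If $J=0$, then $X$ and $u$ are independent. \eop

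\subsection{Imitating a change of scale}

The next lemma uses a signed L\'evy measure, as in the theory of quasi-infinitely divisible laws \citep{LPS}.

\begin{lemma}\label{scale.lemma}
Assume Condition \ref{phi.condition} and let $0<a<1$. There are centred variables $J^+,J^-$, independent of $\xi$, with variances at most $(1-a)|\nu|(\R)$, such that $\xi+J^-$ and $(1-a)\EE\xi+a\xi+J^+$ have the same law.
\end{lemma}

{\bf Proof of Lemma \ref{scale.lemma}.}
Let $k(\omega,w):=({\rm e}^{\ii\omega w}-1-\ii\omega w)/w^2$, with $k(\omega,0):=-\omega^2/2$. Since $\chi(0)=0$ and $\dot\chi(0)=\ii\EE\xi$, we have $\chi(\omega)=\ii\omega\EE\xi+\int k(\omega,w)\nu(dw)$. Write $\nu=\nu^+-\nu^-$. Let $\nu_a^\pm$ be the image under $(t,w)\mapsto tw$ of the measure $t\,dt\,\nu^\pm(dw)$ on $[a,1]\times\R$. Its mass is at most $(1-a)|\nu|(\R)$. As $k(t\omega,w)=t^2k(\omega,tw)$,
$$ \log\frac{\varphi(\omega)}{\varphi(a\omega)}=\int_a^1\frac{\chi(t\omega)}t\,dt=\ii\omega(1-a)\EE\xi+\int k(\omega,w)\,(\nu_a^+-\nu_a^-)(dw). $$
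By Kolmogorov's representation \citep[Chapter 5]{Lu}, $\exp\int k(\omega,w)\nu_a^\pm(dw)$ is the characteristic function of a centred variable $J^\pm$ with variance $\nu_a^\pm(\R)$. \eop

\subsection{The limit experiment}

\begin{lemma}\label{DQM.lemma}
Let $f$ be smooth and $h\in\R^3$ with $h_3>0$. Let $q_t$ be the density of $th_1+(1+th_2)\xi+\sqrt{th_3}\,Z$. Then, as $t\downarrow0$,
$$ (\sqrt{q_t}-\sqrt f)/t\to\tfrac12(h_1S_1+h_2S_2+h_3S_3)\sqrt f\quad\text{in }L^2(\R). $$
\end{lemma}

{\bf Proof of Lemma \ref{DQM.lemma}.}
Let $\sigma_t:=1+th_2$ and let $\phi_t$ be the ${\cal N}(0,th_3)$ density, so that $q_t(y)=\EE\phi_t(y-th_1-\sigma_t\xi)$. Differentiate in $t>0$, use $\partial_t\phi_t=h_3\ddot\phi_t/2$, and integrate by parts in $\xi$. This gives
$$ \partial_tq_t(y)=\EE\,U_t(\xi)\phi_t(y-th_1-\sigma_t\xi),\qquad U_t:=\frac{h_1S_1+h_2S_2}{\sigma_t}+\frac{h_3S_3}{\sigma_t^2}. $$
Put $\zeta_t:=\partial_tq_t/\sqrt{q_t}$. By the Cauchy--Schwarz inequality, $\int\zeta_t^2\le\EE U_t^2\to\EE U_0^2$. Also $q_t\to f$ and $\partial_tq_t\to U_0f$ in $L^1$. Since $f>0$, it follows that $\zeta_t\to U_0\sqrt f$ locally in measure. Together with the bound on the norms, this implies convergence in $L^2$. Finally, $\sqrt{q_t}-\sqrt f=\frac12\int_0^t\zeta_r\,dr$. \eop

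We use the H\'ajek--Le Cam theorem in the following form (\citealp[Chapter 6]{LY}; \citealp[Chapters 8 and 9]{vdV}). Let $F$ be finite and let $(Q_{n,h})_{h\in F}$ be locally asymptotically normal with invertible information matrix ${\cal J}$. Take the loss $\min\{(T-c^Th)^2,M\}$ and allow randomized estimators. Then the minimax risk over $F$ is asymptotically at least that for one observation from ${\cal N}(h,{\cal J}^{-1})$, $h\in F$. The supremum of the latter over all finite $F$ is $\EE\min\{c^T{\cal J}^{-1}c\,Z^2,M\}$.

\subsection{Proof of Theorems \ref{efficiency.theorem}, \ref{rate.theorem} and \ref{random.theorem} using the preliminary results}

{\bf Upper bounds.}
By Lemma \ref{design.lemma} there are sets of matrices, of $\GG$-probability tending to one, on which Conditions \ref{RE.condition} and \ref{moment.condition} hold with fixed constants. Theorem \ref{expansion.theorem} and Lemma \ref{zero.lemma} apply to every sequence chosen from these sets, hence uniformly over them. This gives the upper bounds in Theorem \ref{rate.theorem}.

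If $\Delta_n\ll n^{-1/2}$, the central limit theorem shows that the maximal risk of $c^T\hat\theta$ tends to $\varrho(V_\psi)$. Use case (i) of Theorem \ref{expansion.theorem} when $s\log p\ll n^{1/2}$, case (ii) when $s\log p\ll n^{3/4}$, and case (iv) for random design. Letting $V_\psi$ approach its limit in Lemma \ref{psi.lemma} gives the upper bounds in Theorems \ref{efficiency.theorem} and \ref{random.theorem}(i). Theorem \ref{random.theorem}(ii) is case (iii) with $(\ell+1)\epsilon>1$.

{\bf Lower bounds for the risk.}
The submodel $\beta=0$ is a location-scale family with finite Fisher information. It gives the lower bound $\varrho(\I^{-1})$ for every design. So it remains to treat smooth non-Gaussian $f$ with $s\log p\gg\sqrt n$.

For $h\in\R^3$ with $h_3>0$, put
$$ \beta_0=h_1/\sqrt n,\qquad\sigma=1+h_2/\sqrt n,\qquad\tau^2=h_3/\sqrt n, $$
and let $Q_{n,h}$ be the law of $n$ independent copies of $\beta_0+\sigma\xi+\tau Z$. By Lemma \ref{DQM.lemma} and \citet[Lemma 25.14]{vdV}, this family is locally asymptotically normal. Its information ${\cal J}$ is the covariance matrix of $(S_1,S_2,S_3)$. The Schur complement of ${\cal J}_{33}$ is $\I_*$, so ${\cal J}$ is invertible and the upper left block of ${\cal J}^{-1}$ is $\I_*^{-1}$.

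The Gaussian limit experiment is translation invariant. Given $\epsilon>0$, we can therefore choose a finite $F\subset\{h_3>0\}$ such that, for large $n$,
\begin{equation}\label{LAM.equation}
\inf_{T'}\max_{h\in F}\EE_{Q_{n,h}}\min\{(T'-c_1h_1-c_2h_2)^2,M\}\ge\varrho(\I_*^{-1})-\epsilon .
\end{equation}
For $h\in F$, consider the regression model with $\beta=\tau u$ and $u$ uniform on ${\cal V}$. Since $\tau^2\ll\delta$, Lemma \ref{hide.lemma} applies with $J=0$. Thus, in $\GG$-probability, the mixture is within $o(1)$ of $Q_{n,h}$ in total variation. For an estimator $T$, put $T':=\sqrt n(T-c_2)$. Then
$$ \sqrt n(T-c^T\theta)=T'-c_1h_1-c_2h_2-c_1\sqrt n\,\tau\bar xu . $$
Under $\GG$ we have $\EE|\sqrt n\,\tau\bar xu|\le\tau\to0$, and also $\sigma\to1$. The loss is bounded and Lipschitz. Hence the Bayes risk of $T$ differs from the risk in (\ref{LAM.equation}) by $o(1)$ in $\GG$-probability, uniformly in $T$. It follows that ${\cal R}_n(X)\ge\varrho(\I_*^{-1})-\epsilon-o(1)$ in $\GG$-probability.

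The prior does not depend on $X$. So the same argument bounds $\bar{\cal R}_n$, with $X$ acting as a randomization in (\ref{LAM.equation}).

{\bf Lower bounds for the rate.}
Let $\epsilon_n\ll r_n$ and $a:=1-3\epsilon_n$. The events $\{|T-1|\le\epsilon_n\}$ and $\{|T-a|\le\epsilon_na\}$ are disjoint. It therefore suffices to find two mixtures, one with $\sigma=1$ and one with $\sigma=a$, whose total variation distance tends to zero in $\GG$-probability. Passing to subsequences, we may assume that $\epsilon_n$ is negligible compared with one of the terms in $r_n$.

If $\epsilon_n\ll n^{-1/2}$, take $\beta=0$ and $\beta_0=0$ in both models and use the finiteness of $\I$.

If $f$ is Gaussian and $\epsilon_n\ll\delta$, compare $(\beta_0,\beta,\sigma)=(0,0,1)$ with the mixture of Lemma \ref{hide.lemma} for $\beta_0=(1-a)\EE\xi$, $\sigma=a$, $J=0$ and $\tau^2=(1-a^2){\rm var}(\xi)$.

If Condition \ref{phi.condition} holds and $\epsilon_n\ll\delta^2$, take $J^\pm$ from Lemma \ref{scale.lemma} and $\tau^2:=\sqrt{\epsilon_n}$. Apply Lemma \ref{hide.lemma} to
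$$ (\beta_0,\sigma,J)=(0,1,J^-)\qquad\text{and}\qquad(\beta_0,\sigma,J)=((1-a)\EE\xi,\ a,\ J^+). $$
In both cases $\tau^2/\sigma^2+\EE J^2/\tau^2={\cal O}(\sqrt{\epsilon_n})\ll\delta$. By Lemma \ref{scale.lemma} the two laws $Q$ coincide. \eop

\section{Further proofs}\label{further.section}

\subsection{Proof of the results on the pilot and the design}

{\bf Proof of Lemma \ref{pilot.lemma}.}
Write $Y_l=X_l\beta+\varepsilon$, where $\varepsilon$ is the centred vector of the $\sigma\xi_i$, $i\in I_l$. The columns of $X_l$ sum to zero, so $X_l^T\varepsilon=\sigma X_l^T(\xi_i-\EE\xi)_{i\in I_l}$. We apply Bernstein's inequality, Condition \ref{RE.condition} and the law of large numbers. For $A$ large enough, with probability tending to one,
$$ \tfrac12\le\frac{\|\varepsilon\|_N}{\sigma\,{\rm sd}(\xi)}\le2,\qquad\|X_l^T\varepsilon\|_\infty/N\le\lambda\|\varepsilon\|_N/2 . $$
Let $b:=\check\beta-\beta$ and let ${\cal S}$ be the support of $\beta$. On this event, the Cauchy--Schwarz inequality and the definition of $\check\beta$ give
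\begin{equation}\label{basic.equation}
\|\varepsilon\|_N-\lambda\|b\|_1/2\le\check\sigma\le\|\varepsilon\|_N+\lambda(\|b_{\cal S}\|_1-\|b_{-{\cal S}}\|_1).
\end{equation}
Hence $\|b_{-{\cal S}}\|_1\le3\|b_{\cal S}\|_1$ and $\|b\|_1\le4\sqrt s\|b\|_2$. Squaring the upper bound for $\check\sigma=\|\varepsilon-X_lb\|_N$ yields
$$ \|b\|_2^2/K^2\le\|X_lb\|_N^2\le3\lambda\|\varepsilon\|_N\|b\|_1+\lambda^2\|b\|_1^2\le12\lambda\sqrt s\|\varepsilon\|_N\|b\|_2+16\lambda^2s\|b\|_2^2 . $$
As $\lambda^2s=A^2\delta\to0$, we get $\|b\|_2\le C\sigma\sqrt\delta$ and $\|b\|_1\le C\sigma\lambda s$. By (\ref{basic.equation}), $\check\sigma/\sigma$ is bounded away from zero and infinity. Thresholding keeps at most $\|b\|_1/(\lambda\check\sigma)\le Cs$ entries outside ${\cal S}$. It increases the $\ell_2$-error by at most $\sqrt s\lambda\check\sigma\le C\sigma\sqrt\delta$. \eop

{\bf Proof of Lemma \ref{design.lemma}.}
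With probability tending to one, $\max_{i,j}|x_{ij}|\le C\sqrt{\log p}$ and $\|\bar x_k\|_\infty\le C\sqrt{\log p/n}$. Since $\log p\le\sqrt n$, this gives the bound on the entries.

The matrix deviation inequality \citep[Theorem 9.1.1]{Ve} states that, for a set ${\cal T}$ of vectors,
$$ \EE\sup_{u\in{\cal T}}\big|(P_k(xu)^2)^{1/2}-\|\Sigma^{1/2}u\|_2\big|\le CN^{-1/2}\,\EE\sup_{u\in{\cal T}}|g^T\Sigma^{1/2}u|, $$
where $g$ is standard normal in $\R^p$. Take for ${\cal T}$ the unit vectors with $\|u\|_1\le4\sqrt s$, which include the coordinate vectors. The right-hand side is then ${\cal O}(\sqrt\delta)$. Centring changes $(P_k(xu)^2)^{1/2}$ by at most $|\bar x_ku|={\cal O}(\sqrt\delta)$. Condition \ref{RE.condition} follows.

Let $\kappa\in\{\kappa_3,\kappa_4\}$, so that $|\kappa(w)|\le\min\{w^2,|w|^3\}$. For fixed $u\in{\cal U}$ and $j\ge2$,
$$ \EE|\kappa(x_1u)|^j\le\EE|x_1u|^{2j+2}\le j!\,(C\delta)^{j+1}. $$
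By Bernstein's inequality, with probability at least $1-2{\rm e}^{-t}$,
$$ |P_k\kappa(xu)-\EE\kappa(x_1u)|\le C\big(\sqrt{\delta^3t/n}+\delta t/n\big). $$
Choose a $p^{-4}$-net of ${\cal U}$, support by support, with at most $p^{Cs}$ points. Taking for $t$ a large multiple of $s\log p=n\delta$, we get the bound ${\cal O}(\delta^2)$ simultaneously on the net. Now $|\dot\kappa(w)|\le4|w|$, and $|x_iu|\le C\sqrt n\|u\|_2$ for $Ls$-sparse $u$. So passing from the net to ${\cal U}$ costs ${\cal O}(np^{-4})={\cal O}(\delta^2)$. Moreover $\EE\kappa_4(x_1u)={\cal O}(\delta^2)$, and $\EE\kappa_3(x_1u)=0$ for symmetric rows. This proves Condition \ref{moment.condition} for the uncentred rows, and in particular $P_k(xu)^2={\cal O}(\delta)$.

Centring shifts each $x_iu$ by $m:=\bar x_ku$, and $|m|\le\|\bar x_k\|_\infty\|u\|_1={\cal O}(\delta)$ on ${\cal U}$. It remains to use
$$ \kappa_4(w-m)\le16(\kappa_4(w)+\kappa_4(m)),\qquad|\kappa_3(w-m)-\kappa_3(w)|\le3|m|(|w|+|m|)^2 . $$
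\eop

\subsection{Proof of the results on the estimating equations}

{\bf Proof of Lemma \ref{psi.lemma}.}
Suppose that, for all $g\in{\cal D}$,
$$ a_0\EE\xi\dot g(\xi)+\sum_{j=1}^\ell a_j\EE g^{(j)}(\xi)=0 . $$
By dominated convergence this extends to $g(y)={\rm e}^{\ii\omega y}$, so
$$ a_0\omega\dot\varphi(\omega)+\sum_{j=1}^\ell a_j(\ii\omega)^j\varphi(\omega)=0 . $$
If $a_0=0$, all $a_j$ vanish, because $\varphi\ne0$ near the origin. If $a_0\ne0$, then $\varphi$ is the exponential of a polynomial. By Marcinkiewicz's theorem \citep[Chapter 7]{Lu}, the polynomial has degree at most two, so $f$ is Gaussian. For non-Gaussian $f$ these $\ell+1$ functionals are thus linearly independent and map ${\cal D}$ onto $\R^{\ell+1}$. This gives admissible triples of every order.

The space ${\cal D}$ is dense in the space $L_0^2$ of centred square integrable functions of $\xi$. Integration by parts gives $\Lambda_jg=\EE gS_j$ for $j=1,2$, and also for $j=3$ if $f$ is smooth. So the independence just proved makes $\I_*$ invertible. Conversely, if $\Lambda_3$ is bounded in the $L_0^2$-norm, Riesz's theorem shows that $f$ is smooth.

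Let ${\cal H}$ be the closure of ${\cal D}_0:=\{g\in{\cal D}:\Lambda_3g=0\}$. If $f$ is smooth, ${\cal H}$ is the orthogonal complement of $S_3$. If not, there are $g_m\in{\cal D}$ with $\Lambda_3g_m=1$ and $\EE g_m^2\to0$. Then $g-(\Lambda_3g)g_m\to g$ for each $g\in{\cal D}$, so ${\cal H}=L_0^2$. In both cases $S_*$ is the projection of $S$ on ${\cal H}$.

Take pairs $\psi_{(m)}\in{\cal D}_0^2$ converging to $\I_*^{-1}S_*$. The matrices $A_m:=\EE\psi_{(m)}S^T$ converge to the identity. So $A_m^{-1}\psi_{(m)}$ can serve as the first two components of an admissible triple, and its covariance tends to $\I_*^{-1}$. The same argument with ${\cal D}$ in place of ${\cal D}_0$ gives the statement on pairs. \eop

\begin{lemma}\label{Z.lemma}
Suppose $r_i=m_k+\sigma(\xi_i+w_i)$ for $i\in I_k$, with $P_kw^2=o_\PP(1)$, and let $v_k=o_\PP(1)$. Then, for an admissible triple,
$$ \Big(\frac{\hat\mu_k-m_k}\sigma,\ \frac{\hat\sigma_k-\sigma}\sigma,\ \hat v_k-v_k\Big)^T=(I+o_\PP(1))\big(P_k\psi(\xi+w)-H(v_k)\big). $$
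For an admissible pair the same holds without the third coordinate and without $H$.
\end{lemma}

{\bf Proof of Lemma \ref{Z.lemma}.}
By the law of large numbers,
$$ t^*:=\big((m_k-\tilde\mu_k)/\tilde\sigma_k,\ \sigma/\tilde\sigma_k-1,\ v_k\big)^T=o_\PP(1),\qquad P_k|\hat\xi-\xi|=o_\PP(1). $$
The functions $\psi$, $\dot\psi$ and $y\dot\psi(y)$ are Lipschitz. By admissibility, $G_k(0)=o_\PP(1)$ and $\dot G_k(0)=-I+o_\PP(1)$. Since $\dot\psi$ has compact support, $\dot G_k$ is Lipschitz on the ball of radius $1/2$, with a constant depending only on $\psi$.

So there is a fixed ball around $0$ on which, with probability tending to one, $t\mapsto t+G_k(t)$ is a contraction with factor $1/2$ that maps the ball into itself. The iteration then converges geometrically to a zero $\hat t$ of $G_k$, and $\|\hat t\|_2\le2\|G_k(0)\|_2=o_\PP(1)$. Integrating $\dot G_k$ from $t^*$ to $\hat t$ gives $\hat t-t^*=(I+o_\PP(1))G_k(t^*)$. Finally, $G_k(t^*)=P_k\psi(\xi+w)-H(v_k)$ and $\tilde\sigma_k/\sigma=1+o_\PP(1)$. \eop

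{\bf Proof of Theorem \ref{expansion.theorem}.}
Let $\mu_k:=\beta_0+\bar x_k\beta$, so that $\mu=(\mu_1+\mu_2)/2$. It suffices to prove the expansion on each half, with $\mu_k$ in place of $\mu$. We condition on the other half. By Lemmas \ref{pilot.lemma} and \ref{design.lemma} we may assume $u_k\in{\cal U}$. Put $\bar\psi(w):=\EE\psi(\xi+w)$.

{\it Fixed design.} We have $r_i=\mu_k+\sigma(\xi_i+w_i)$ with $w=X_ku_k$. Here $P_kw=0$ exactly, and $v_k:=P_kw^2={\cal O}(\delta)$. The variables $\psi(\xi_i+w_i)-\psi(\xi_i)-\bar\psi(w_i)$ are independent and centred, with variance at most $Cw_i^2$. Hence
$$ P_k\psi(\xi+w)=P_k\psi(\xi)+P_k\bar\psi(w)+o_\PP(n^{-1/2}). $$
For a pair, $\bar\psi(w)=w{\bf e}_1+{\cal O}(w^2)$, so $P_k\bar\psi(w)={\cal O}(\delta)$. For a triple, uniformly in $w\in\R$,
$$ \bar\psi(w)=w{\bf e}_1+w^2{\bf e}_3+\tfrac16\kappa_3(w)\,\EE\psi^{(3)}(\xi)+{\cal O}(\kappa_4(w)). $$
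This is Taylor's formula for $|w|\le1$, and for $|w|>1$ every term is ${\cal O}(w^2)$. Also $H(v_k)=v_k{\bf e}_3+{\cal O}(\delta^2)$. Therefore $P_k\bar\psi(w)-H(v_k)={\cal O}(\delta^2)$. Cases (i) and (ii) follow from Lemma \ref{Z.lemma}, because $P_k\psi(\xi)={\cal O}_\PP(n^{-1/2})$.

{\it Random design.} Now take $w_i:=x_iu_k$, $m_k:=\mu_k-\sigma\bar x_ku_k$ and $v_k:=u_k^T\Sigma u_k={\cal O}(\delta)$. The pairs $(\xi_i,w_i)$ are i.i.d., and $w_i$ is centred with variance $v_k$. So $\bar x_ku_k=o_\PP(n^{-1/2})$ and
$$ P_k\psi(\xi+w)=P_k\psi(\xi)+\EE\bar\psi(w_i)+o_\PP(n^{-1/2}). $$
For Gaussian rows $\EE\bar\psi(w_i)=H(v_k)$, which gives (iv). If $\psi$ has order $\ell$, then $\bar\psi(w)=w{\bf e}_1+w^2{\bf e}_3+{\cal O}(|w|^{\ell+1})$ uniformly in $w$. Thus $\EE\bar\psi(w_i)$ and $H(v_k)=\EE\bar\psi(\sqrt{v_k}Z)$ both equal $v_k{\bf e}_3+{\cal O}(\delta^{(\ell+1)/2})$. This gives (iii). \eop

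{\bf Proof of Lemma \ref{zero.lemma}.}
As above, $r_i=\mu_1+\sigma(\xi_i+w_i)$ on $I_1$, where $w$ is non-random given the other half and $P_1w^2={\cal O}(\delta)$. Let $\Phi(t):=P_1{\rm e}^{\ii t(\xi+w)}$, so that $|P_1{\rm e}^{\ii\omega r}|=|\Phi(\sigma\omega)|$. Each term of $\Phi(\omega_0)$ has mean zero, whatever $w_i$ is. Hence $\Phi(\omega_0)={\cal O}_\PP(n^{-1/2})$.

Choose $c_0<|\omega_0|/2$ such that $|\dot\varphi(t)-\dot\varphi(\omega_0)|\le|\dot\varphi(\omega_0)|/4$ for $|t-\omega_0|\le2c_0$. We have
$$ |(\xi+w){\rm e}^{\ii t(\xi+w)}-\xi{\rm e}^{\ii t\xi}|\le|w|(1+|t\xi|). $$
With the uniform law of large numbers, this shows that $\dot\Phi\to\dot\varphi$ in probability, uniformly on that interval. So, with probability tending to one, $|\Phi(t)-\Phi(\omega_0)|\ge|\dot\varphi(\omega_0)||t-\omega_0|/2$ there.

Since $\tilde\sigma_1/\sigma\to1$ in probability, we may also assume that $\omega_0/\sigma$ is feasible in the minimization and that $|\sigma\hat\omega-\omega_0|\le2c_0$. Then $|\Phi(\sigma\hat\omega)|\le|\Phi(\omega_0)|$, and therefore
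$$ |\sigma\hat\omega-\omega_0|\le4|\Phi(\omega_0)|/|\dot\varphi(\omega_0)|={\cal O}_\PP(n^{-1/2}). $$
\eop

\end{document}
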